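\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Factorization of quasi-local automorphisms by averaging: the split property and absence of sectors revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

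\begin{abstract}
Naaijkens and Ogata showed that the dynamics of a quantum spin system factorizes across a cut, up to an inner automorphism and an automorphism acting near the cut. They deduced that the approximate split property is stable, and that non-trivial superselection sectors require long-range entanglement.

We give a short proof of the factorization theorem. Averaging over product unitaries shows that two automorphisms agree on a region up to an inner automorphism precisely when they agree asymptotically, in norm, far out in that region. For the coupled and decoupled dynamics, this condition is checked by one application of the Lieb--Robinson bound. No auxiliary interaction has to be constructed, and several of the original hypotheses are not needed. We also prove the absence of sectors directly, without any factorization. In 2D, both applications extend to interactions decaying like $r^{-p}$ with $p>4$.
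\end{abstract}

\section{Introduction}
An automorphism of a quantum spin system factorizes across a cut if it is a tensor product of automorphisms of the two sides. Such an automorphism cannot change the entanglement between them. The dynamics of a local interaction rarely has this form, because some interaction terms cross the cut. On a chain, the effect of these terms is an inner automorphism, a fact used in the classification of symmetry protected phases~\cite{Oga20,Moo19}. The boundary of a cone in the plane is infinite, so one more factor has to be allowed. This led Naaijkens and Ogata to the following notion. Here $\caA_X$ is the algebra of observables in a set $X$ of sites, $\Gamma$ is the set of all sites, and a tilde denotes the extension of an automorphism by the identity.

\begin{definition}[\cite{NO22}]\label{def:qf}
Let $\Gamma_1'\subset\Lambda\subset\Gamma_2'$ be cones. An automorphism $\alpha$ of $\caA_\Gamma$ is \emph{quasi-factorizable} for this inclusion if
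\[
\alpha=\Ad(u)\circ\widetilde\Xi\circ(\alpha_\Lambda\otimes\alpha_{\Lambda^c})
\]
for a unitary $u\in\caA_\Gamma$ and automorphisms $\Xi$, $\alpha_\Lambda$, $\alpha_{\Lambda^c}$ of $\caA_{\Gamma_2'\setminus\Gamma_1'}$, $\caA_\Lambda$, $\caA_{\Lambda^c}$.
\end{definition}

The main theorem of~\cite{NO22}, Theorem~3.1 there, gives a decomposition of this kind for dynamics on a metric space. Two consequences are drawn from it in 2D. The approximate split property is stable under finite range dynamics. Moreover, a state that can be disentangled across a cone has no non-trivial superselection sectors, and hence no anyons. These results have since been used for the invariance of the braided category of sectors~\cite{Oga22} and in the study of invertible phases~\cite{BGNW25}.

The original proof constructs each factor as a time evolution. The quotient of the coupled and decoupled dynamics is written as the dynamics of a new interaction, using the theory of transformed interactions in~\cite[Section~5]{NSY19}. This interaction is divided into a part near the cut and a summable remainder. The first generates the boundary automorphism, and a Dyson series for the second gives the unitary. A recent account of the cone case follows the same decomposition~\cite[Appendix~C.1]{MM26}.

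We instead determine exactly when such factors exist. Two automorphisms differ by an inner automorphism and an automorphism of $\caA_S$ if and only if they become close in norm on distant observables outside $S$ (Proposition~\ref{prop:criterion}). This is an elementary statement in which neither time nor distance appears. Given it, the factorization theorem follows by differentiating one expression. The only facts about the dynamics that we use are its existence and the Lieb--Robinson bound. Unlike the original argument, ours does not supply a generator for the boundary automorphism. None is asserted in the theorem or needed in its applications.

The ingredients have a history. For empty $S$, the criterion is Lance's characterization of inner automorphisms of UHF algebras~\cite{Lan68}; see~\cite{Sto74} for factors. Obtaining an intertwiner by averaging and polar decomposition is standard in the perturbation theory of operator algebras~\cite{Chr77}, which was applied to spin chains in~\cite{RWW22}. The comparison of two dynamics by Duhamel's formula is also standard~\cite[Section~3]{NSY19}. Closest to our use of it is the work of Moon~\cite{Moo19}, who compares the coupled and decoupled dynamics on distant observables to prove stability of the split property in 1D. Our contribution is the version of Lance's criterion relative to $S$, and the observation that it replaces the constructions in~\cite{NO22}.

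One detail of the statement needs care. The summability hypothesis in~\cite{NO22} rounds distances up to integers. This makes no difference on graphs or on lattices in $\mathbb R^\nu$. On arbitrary metric spaces an index in that hypothesis has to be shifted by one, and we show by example that the statement can fail otherwise. Our theorem holds on every countable metric space and contains the corrected statement (Remark~\ref{rem:compare}).

Section~\ref{sec:prelim} collects notation and standard facts. The factorization theorem is proved in Section~\ref{sec:factor}. Section~\ref{sec:lre}, which is independent of Section~\ref{sec:factor}, treats superselection sectors. In Section~\ref{sec:cones} we apply the factorization to cones and to the split property. The example is in Appendix~\ref{app:example}.

\section{Preliminaries}\label{sec:prelim}
Let $(\Gamma,d)$ be a countable metric space with a finite dimensional Hilbert space $\caH_x$ at each site. For finite $X\subset\Gamma$ put $\caA_X=\bigotimes_{x\in X}\caB(\caH_x)$. Elements of these algebras are called \emph{local}. For general $X$, let $\caA_X$ be the norm closure of the local observables supported in $X$. If $T$ is a linear map on $\caA_\Gamma$, we write $\|T\|_X$ for the norm of its restriction to $\caA_X$.

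We need two textbook properties of these algebras, and include the proofs.

\begin{lemma}\label{lem:uhf}
Let $X\subset\Gamma$.
\begin{enumerate}
\item[(i)] An automorphism of $\caA_\Gamma$ that fixes $\caA_{X^c}$ pointwise equals $\widetilde\beta$ for some $\beta\in\Aut(\caA_X)$.
\item[(ii)] If $\gamma\in\Aut(\caA_X)$ and $K\subset X$ is finite, then $\gamma=\Ad(v)$ on $\caA_K$ for some unitary $v\in\caA_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The automorphism and its inverse preserve the commutant of $\caA_{X^c}$ in $\caA_\Gamma$. This commutant is $\caA_X$. Indeed, if $A$ lies in it and $A_0\in\caA_L$ is a local approximation, then the average of $gA_0g^*$ over the unitaries $g\in\caA_{L\setminus X}$ lies in $\caA_X$ and approximates $A$ at least as well.

(ii) Let $e_{ij}$ be matrix units for $\caA_K$. The tracial state of $\caA_X$ is unique, so $e_{11}$ and $\gamma(e_{11})$ have equal trace. Every projection is equivalent to a nearby local one, and local projections of equal trace are equivalent. Hence some $s\in\caA_X$ has $s^*s=e_{11}$ and $ss^*=\gamma(e_{11})$. Take $v=\sum_j\gamma(e_{j1})\,s\,e_{1j}$.
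\end{proof}

\subsection{Quasi-local dynamics}
An \emph{$F$-function} is a non-increasing function $F:[0,\infty)\to(0,\infty)$ such that $\sup_x\sum_yF(d(x,y))<\infty$ and, for some constant $C_F$,
\begin{equation}\label{eq:conv}
\sum_{z\in\Gamma}F(d(x,z))F(d(z,y))\le C_FF(d(x,y)),\qquad x,y\in\Gamma.
\end{equation}
Its tails are measured by
\[
G_F(r):=\sup_{x\in\Gamma}\ \sum_{y:\,d(x,y)\ge r}F(d(x,y)),\qquad r\in[0,\infty].
\]
An \emph{interaction} assigns to each finite $X$ a continuous path of self-adjoint operators $\Phi(X;t)\in\caA_X$, $t\in[0,1]$. We write $\Phi\in\caB_F([0,1])$ if there is a constant $M$ with
\begin{equation}\label{eq:Fnorm}
\sum_{X\ni x,y}\|\Phi(X;t)\|\le MF(d(x,y)),\qquad x,y\in\Gamma,\ t\in[0,1].
\end{equation}
For finite $L$ let $H_L(t)=\sum_{X\subset L}\Phi(X;t)$, and let $U_L(t,s)$ be the solution of $\partial_tU_L(t,s)=-iH_L(t)U_L(t,s)$ with $U_L(s,s)=\unit$. The automorphisms $\tau^{L,\Phi}_{t,s}=\Ad(U_L(t,s)^*)$ satisfy
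\begin{equation}\label{eq:deriv}
\partial_t\tau^{L,\Phi}_{t,s}(A)=\tau^{L,\Phi}_{t,s}\big(i[H_L(t),A]\big),\qquad
\partial_s\tau^{L,\Phi}_{t,s}(A)=-i\big[H_L(s),\tau^{L,\Phi}_{t,s}(A)\big].
\end{equation}

\begin{theorem}[{\cite[Theorems 3.1 and 3.5]{NSY19}}]\label{thm:LR}
Let $\Phi\in\caB_F([0,1])$ and $s,t\in[0,1]$. As $L\nearrow\Gamma$, the maps $\tau^{L,\Phi}_{t,s}$ converge pointwise in norm to an automorphism $\tau^\Phi_{t,s}$ with inverse $\tau^\Phi_{s,t}$. There is a constant $c$, depending only on $F$, $C_F$ and $M$, such that
\begin{equation}\label{eq:LR}
\big\|[B,\tau^{L,\Phi}_{t,s}(A)]\big\|\le c\,\|A\|\|B\|\sum_{x\in X}\sum_{y\in Y}F(d(x,y))
\end{equation}
for all $X,Y\subset L$, $B\in\caA_X$ and $A\in\caA_Y$.
\end{theorem}
The Lieb--Robinson bound~\eqref{eq:LR} is usually stated for disjoint $X$ and $Y$. For overlapping sets it is trivial once $c\ge2/F(0)$.

\subsection{Cones and sectors}
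Whenever cones occur, $\Gamma=\mathbb Z^2$ with the Euclidean metric. The \emph{cone} $\Lambda$ with apex $a\in\mathbb R^2$, axis $e$ and half-angle $\varphi\in(0,\pi)$ consists of the sites $y\neq a$ for which $y-a$ makes an angle less than $\varphi$ with $e$. Both $\Lambda$ and $\Lambda^c$ contain cones that avoid any given finite set.

For $0<\delta<\min\{\varphi,\pi-\varphi\}$, let $\Lambda_{\pm\delta}$ be the cone with the same apex and axis and with half-angle $\varphi\pm\delta$. If $g:[0,\infty)\to[0,\infty)$ is non-increasing and $\sum_nn\,g(n)<\infty$, then
\begin{equation}\label{eq:geometry}
\sum_{y\in\Lambda_{-\delta}}g\big(d(y,\Lambda^c)\big)+\sum_{y\notin\Lambda_\delta}g\big(d(y,\Lambda)\big)<\infty.
\end{equation}
Indeed, each distance in these sums is at least $|y-a|\sin\delta$, and only $O(n+1)$ sites satisfy $n\le|y-a|\sin\delta<n+1$.

A state is \emph{$\pi$-normal} if it is given by a density matrix in the representation $\pi$. The $\pi$-normal states form a norm closed set. Two representations are \emph{quasi-equivalent}, written $\pi\sim\pi'$, if they have the same normal states. A representation quasi-equivalent to an irreducible one is unitarily equivalent to a multiple of it. See~\cite[Section~2.4]{BR87} for these facts. As in~\cite{NO22}, we say that $\pi$ satisfies the \emph{superselection criterion} for $\pi_0$ if
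\begin{equation}\label{eq:ssc}
\pi|_{\caA_{\Delta^c}}\sim\pi_0|_{\caA_{\Delta^c}}\qquad\text{for every cone }\Delta.
\end{equation}
The sector theory of $\pi_0$ is \emph{trivial} if this forces $\pi\sim\pi_0$.

\section{Factorization of quasi-local dynamics}\label{sec:factor}
We begin with the criterion. To intertwine $\alpha$ with the identity on a finite set of sites, one averages $\alpha(g)g^*$ over the unitaries $g$ supported there. If only product unitaries are used, the averaging can be done one group of sites at a time, and distant sites hardly change the result. The averages therefore converge in norm, which keeps their limit inside $\caA_\Gamma$.

\begin{prop}\label{prop:criterion}
Let $\alpha,\alpha_0\in\Aut(\caA_\Gamma)$ and $S\subset\Gamma$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha=\Ad(u)\circ\alpha_0\circ\widetilde\beta$ for a unitary $u\in\caA_\Gamma$ and some $\beta\in\Aut(\caA_S)$.
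\item[(b)] $\inf\{\|\alpha-\alpha_0\|_{S^c\setminus K}:K\subset\Gamma\text{ finite}\}=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Composing on the left with $\alpha_0^{-1}$, we may assume that $\alpha_0=\id$. If (a) holds and $A\in\caA_{S^c\setminus K}$, then $\|\alpha(A)-A\|=\|[u,A]\|\le2\dist(u,\caA_K)\|A\|$. This gives (b).

Assume (b). Choose finite sets $K_0\subset K_1\subset\cdots$ with union $S^c$ such that the numbers $\eps_n:=\|\alpha-\id\|_{S^c\setminus K_n}$ satisfy $\eps_0<1$. By (b), $\eps_n\to0$.

\emph{Step 1.} We implement $\alpha$ on $S^c\setminus K_0$. For finite $L$, define a contraction on $\caA_\Gamma$ by
\[
E_L(B):=\int\alpha(g)\,B\,g^*\,dg,\qquad g=\bigotimes_{x\in L}g_x,
\]
where the $g_x$ are independent Haar distributed unitaries on $\caH_x$. Directly from the definition, $E_{L\cup L'}=E_LE_{L'}$ for disjoint $L,L'$, and $\|E_L(\unit)-\unit\|\le\|\alpha-\id\|_L$. Hence the operators $Z_n:=E_{K_n\setminus K_0}(\unit)$ satisfy
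\[
\|Z_m-Z_n\|=\big\|E_{K_n\setminus K_0}\big(E_{K_m\setminus K_n}(\unit)-\unit\big)\big\|\le\eps_n,\qquad m\ge n.
\]
They converge to some $Z\in\caA_\Gamma$. Since $Z_0=\unit$, we have $\|Z-\unit\|\le\eps_0<1$, so $Z$ is invertible.

By invariance of Haar measure, $\alpha(g)Z_n=Z_ng$ for every product unitary $g\in\caA_{K_n\setminus K_0}$. Passing to limits and linear combinations gives
\[
\alpha(A)Z=ZA,\qquad A\in\caA_{S^c\setminus K_0}.
\]
Together with its adjoint, this relation yields $Z^*ZA=Z^*\alpha(A)Z=AZ^*Z$. The unitary $v_1:=Z(Z^*Z)^{-1/2}$ therefore satisfies $\alpha=\Ad(v_1)$ on $\caA_{S^c\setminus K_0}$.

\emph{Step 2.} It remains to treat the finite set $K_0$. By Lemma~\ref{lem:uhf}(i), $\Ad(v_1^*)\circ\alpha$ is the extension of an automorphism of $\caA_{S\cup K_0}$. By Lemma~\ref{lem:uhf}(ii), it agrees on $\caA_{K_0}$ with $\Ad(v_2)$ for a unitary $v_2\in\caA_{S\cup K_0}$. Put $u:=v_1v_2$. Then $\Ad(u^*)\circ\alpha$ fixes both $\caA_{K_0}$ and $\caA_{S^c\setminus K_0}$ pointwise. By Lemma~\ref{lem:uhf}(i) it equals $\widetilde\beta$ for some $\beta\in\Aut(\caA_S)$.
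\end{proof}

We can now prove the factorization theorem.

\begin{theorem}\label{thm:main}
Let $F$ be an $F$-function on a countable metric space $(\Gamma,d)$, and let $\Phi\in\caB_F([0,1])$. Let $\Gamma_1'\subset\Gamma_1\subset\Gamma_2\subset\Gamma_2'\subset\Gamma$, and put $S:=\Gamma_2'\setminus\Gamma_1'$. Let $\caC$ be the family of finite sets contained in none of $\Gamma_1$, $\Gamma_2\setminus\Gamma_1$ and $\Gamma_2^c$, and let $\Phi^{(0)}$ be obtained from $\Phi$ by deleting the terms with $X\in\caC$. Suppose that
\begin{equation}\label{eq:w}
\sum_{y\notin S}w(y)<\infty,\quad\text{where}\quad
w(y):=\sum_{X\in\caC}\sum_{x\in X}F(d(x,y))\int_0^1\|\Phi(X;t)\|\,dt.
\end{equation}
Then there are a unitary $u\in\caA_\Gamma$ and $\beta\in\Aut(\caA_S)$ such that
\begin{equation}\label{eq:factor}
\tau^\Phi_{1,0}=\Ad(u)\circ\tau^{\Phi^{(0)}}_{1,0}\circ\widetilde\beta.
\end{equation}
Condition~\eqref{eq:w} holds in particular if
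\begin{equation}\label{eq:simple}
\sum_{X\in\caC}|X|\,G_F\big(d(X,S^c)\big)\sup_t\|\Phi(X;t)\|<\infty.
\end{equation}
\end{theorem}
\begin{proof}
Let $Y\subset L$ be finite and $A\in\caA_Y$. By~\eqref{eq:deriv},
\[
\frac{d}{dt}\,\tau^{L,\Phi^{(0)}}_{t,0}\big(\tau^{L,\Phi}_{1,t}(A)\big)
=-i\sum_{X\in\caC,\,X\subset L}\tau^{L,\Phi^{(0)}}_{t,0}\Big(\big[\Phi(X;t),\tau^{L,\Phi}_{1,t}(A)\big]\Big).
\]
Integrate over $[0,1]$, bound each commutator by~\eqref{eq:LR}, and let $L\nearrow\Gamma$. The result is
\[
\big\|\tau^\Phi_{1,0}-\tau^{\Phi^{(0)}}_{1,0}\big\|_Y\le c\sum_{y\in Y}w(y).
\]
By density of the local observables, this also holds for infinite $Y$. For $Y=S^c\setminus K$ the right-hand side is a tail of a convergent series, so Proposition~\ref{prop:criterion} gives~\eqref{eq:factor}. Finally, \eqref{eq:simple} implies~\eqref{eq:w} because $\sum_{y\notin S}F(d(x,y))\le G_F(d(X,S^c))$ for $x\in X$.
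\end{proof}

\begin{remark}\label{rem:compare}
Theorem~3.1 of~\cite{NO22} has the same conclusion. It assumes polynomial volume growth, bounded site dimensions, a moment condition on a power of $G_F$, the existence of a second $F$-function $\widetilde F$ dominating the tails of that moment, and that $X\mapsto|X|\Phi(X;t)$ belongs to $\caB_F([0,1])$. We have used none of these. Its remaining hypothesis is
\begin{equation}\label{eq:NO}
\sum_{(x,y)\in P}\ \sum_{m=0}^\infty G_F(m)\sum_{\substack{X\ni x,y\\ d(X,S^c)\le m}}|X|\sup_t\|\Phi(X;t)\|<\infty,
\end{equation}
where $P=(\Gamma_1\times\Gamma_2^c)\cup\big((\Gamma_2\setminus\Gamma_1)\times(\Gamma_2\setminus\Gamma_1)^c\big)$. Each $X\in\caC$ contains a pair from $P$. Keeping only that pair and the single term $m=\lceil d(X,S^c)\rceil$, we obtain~\eqref{eq:simple} with the distance rounded up. Thus~\eqref{eq:NO} implies~\eqref{eq:simple} whenever $d$ is integer valued.

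The same is true if $\Gamma\subset\mathbb R^\nu$, with any norm, and every point of $\mathbb R^\nu$ is within distance $R$ of $\Gamma$. In that case, for all $x,y\in\Gamma$ there is $z\in\Gamma$ with $d(y,z)\le2R+1$ and $d(x,z)\ge d(x,y)+1$. Hence, by~\eqref{eq:conv},
\[
F(2R+1)\,G_F(r)\le\sup_x\sum_{z:\,d(x,z)\ge r+1}\ \sum_yF(d(x,y))F(d(y,z))\le C_FG_F(\lceil r\rceil).
\]

In~\cite{NO22}, the factor $G_F(m)$ bounds the change in a local approximation when its radius grows from $m-1$ to $m$. For a general metric the Lieb--Robinson bound gives $G_F(m-1)$ here, for $m\ge1$. With this replacement, \eqref{eq:NO} implies~\eqref{eq:simple} on every metric space, since $\lceil r\rceil-1\le r$. Appendix~\ref{app:example} shows that the statement is false in that generality without a correction.
\end{remark}

\section{Long-range entanglement and sectors}\label{sec:lre}
In~\cite{NO22}, factorization is used to carry the superselection criterion along an automorphism. Since the set of normal states is norm closed, approximate localization is already enough for this.

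\begin{definition}
An automorphism $\alpha$ is \emph{admissible} for a cone $\Lambda$ if, for each $X\in\{\Lambda,\Lambda^c\}$ and each $\eps>0$, there is a cone $\Delta$ such that
\begin{equation}\label{eq:adm}
\dist\big(\alpha(A),\caA_{\Delta^c}\big)\le\eps\|A\|,\qquad A\in\caA_X.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:adm}
An automorphism $\alpha$ is admissible for $\Lambda$ in each of the following cases.
\begin{enumerate}
\item[(i)] It is quasi-factorizable for some inclusion $\Gamma_1'\subset\Lambda\subset\Gamma_2'$.
\item[(ii)] There is a non-increasing $g\geq 0$ with $\sum_nn\,g(n)<\infty$ such that
\[
\|[\alpha(A),B]\|\le g(d(y,X))\|A\|\|B\|
\]
for all $X\subset\Gamma$, $y\in\Gamma$, $A\in\caA_X$ and $B\in\caA_{\{y\}}$.
\end{enumerate}
\end{lemma}
By~\eqref{eq:LR}, case (ii) applies to $\tau^\Phi_{1,0}$ and to its inverse, with $g=cG_F$, whenever $\sum_nn\,G_F(n)<\infty$.
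\begin{proof}
(i) We have $\alpha(\caA_X)\subset u\caA_Yu^*$, where $Y=\Gamma_2'$ if $X=\Lambda$, and $Y=(\Gamma_1')^c$ if $X=\Lambda^c$. Approximate $u$ within $\eps/2$ by a contraction supported in a finite set $K$. Any cone $\Delta$ disjoint from $Y\cup K$ satisfies~\eqref{eq:adm}.

(ii) Passing to a tail of one of the sums in~\eqref{eq:geometry}, we find a cone $\Delta=\{y_1,y_2,\dots\}$ with $\sum_kg(d(y_k,X))\le\eps$. Let $\Pi_k$ be the average of $\Ad(v)$ over the unitaries $v$ at the site $y_k$. Then $\|\alpha(A)-\Pi_k\alpha(A)\|\le g(d(y_k,X))\|A\|$ for $A\in\caA_X$. Since the $\Pi_k$ are contractions, telescoping gives $\|\alpha(A)-\Pi_1\cdots\Pi_n\alpha(A)\|\le\eps\|A\|$. The products $\Pi_1\cdots\Pi_n$ converge pointwise to a map into $\caA_{\Delta^c}$, as one sees on local observables. This proves~\eqref{eq:adm}.
\end{proof}

Part (ii) of the next theorem uses the argument of~\cite[Theorem~4.5]{NO22}, whose authors credit the idea to M\"uger.

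\begin{theorem}\label{thm:sectors}
Let $\alpha$ be admissible for the cone $\Lambda$, and let $\pi$ satisfy the superselection criterion for $\pi_0$.
\begin{enumerate}
\item[(i)] The representations $\pi\circ\alpha$ and $\pi_0\circ\alpha$ are quasi-equivalent on $\caA_\Lambda$ and on $\caA_{\Lambda^c}$.
\item[(ii)] If $\pi_0\circ\alpha\sim\pi_\Lambda\otimes\pi_{\Lambda^c}$ for irreducible representations $\pi_\Lambda$ of $\caA_\Lambda$ and $\pi_{\Lambda^c}$ of $\caA_{\Lambda^c}$, then $\pi\sim\pi_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $X\in\{\Lambda,\Lambda^c\}$. Every normal state of $\pi\circ\alpha|_{\caA_X}$ has the form $\phi\circ\alpha|_{\caA_X}$ for a $\pi$-normal state $\phi$. Given $\eps>0$, choose $\Delta$ as in~\eqref{eq:adm}. By~\eqref{eq:ssc}, some $\pi_0$-normal state $\psi$ agrees with $\phi$ on $\caA_{\Delta^c}$. Then $\|\phi\circ\alpha-\psi\circ\alpha\|_X\le2\eps$. So $\phi\circ\alpha|_{\caA_X}$ is a norm limit of normal states of $\pi_0\circ\alpha|_{\caA_X}$, and is itself such a state. Now exchange $\pi$ and $\pi_0$.

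(ii) Put $\rho=\pi\circ\alpha$. By (i), $\rho|_{\caA_\Lambda}$ is a multiple of $\pi_\Lambda$, so we may write $\rho(A)=\pi_\Lambda(A)\otimes\unit$ for $A\in\caA_\Lambda$. The algebra $\rho(\caA_{\Lambda^c})$ commutes with these operators. Hence $\rho=\pi_\Lambda\otimes\sigma$ for a representation $\sigma$ of $\caA_{\Lambda^c}$. By (i) again, $\sigma$ is a multiple of $\pi_{\Lambda^c}$. Therefore $\pi\circ\alpha\sim\pi_\Lambda\otimes\pi_{\Lambda^c}\sim\pi_0\circ\alpha$, and so $\pi\sim\pi_0$.
\end{proof}

Part (i), applied to all cones, contains the invariance theorem~\cite[Theorem~4.7]{NO22}. Part (ii) gives~\cite[Theorem~4.5]{NO22} when $\alpha=\id$. It gives~\cite[Corollary~4.8]{NO22} when applied, as in the proof there, to the inverse automorphism. In terms of states, it says that non-trivial sectors require long-range entanglement.

\begin{corollary}
Let $\omega$ be a pure state such that $\omega\circ\alpha=\omega_\Lambda\otimes\omega_{\Lambda^c}$ for some cone $\Lambda$ and some $\alpha$ as in Lemma~\ref{lem:adm}. Then the GNS representation $\pi_\omega$ has trivial sector theory.
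\end{corollary}
\begin{proof}
The states $\omega_\Lambda$ and $\omega_{\Lambda^c}$ are pure because their product is. Thus $\pi_\omega\circ\alpha$ is equivalent to a tensor product of irreducible representations, and Theorem~\ref{thm:sectors}(ii) applies.
\end{proof}

\section{Approximate split property for cones}\label{sec:cones}
We finish by checking~\eqref{eq:w} for cones. Throughout this section $\Gamma=\mathbb Z^2$ and
\begin{equation}\label{eq:decay}
\Phi\in\caB_F([0,1]),\qquad\sum_nn\,G_F(n)<\infty.
\end{equation}
For example, one can take $F(r)=(1+r)^{-p}$ with $p>4$, since then $G_F(n)=O(n^{2-p})$. This includes the uniformly bounded finite range interactions of~\cite[Section~5]{NO22}.

\begin{theorem}\label{thm:cones}
Assume~\eqref{eq:decay}, and let $\Gamma_1\subset\Gamma_2$ be cones, possibly equal. Then~\eqref{eq:factor} holds with $\Gamma_1'=(\Gamma_1)_{-\delta}$ and $\Gamma_2'=(\Gamma_2)_\delta$, for every sufficiently small $\delta>0$.
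\end{theorem}
\begin{proof}
Let $D$ be either $\Gamma_1^c$ or $\Gamma_2$. Every $X\in\caC$ contains a site $z\in D$. By~\eqref{eq:Fnorm} and~\eqref{eq:conv},
\begin{align*}
w(y)&\le\sum_{z\in D}\sum_{x\in\Gamma}F(d(x,y))\int_0^1\sum_{X\ni x,z}\|\Phi(X;t)\|\,dt\\
&\le MC_F\sum_{z\in D}F(d(y,z))\le MC_F\,G_F\big(d(y,D)\big).
\end{align*}
Use $D=\Gamma_1^c$ for $y\in\Gamma_1'$, and $D=\Gamma_2$ for $y\notin\Gamma_2'$. Then~\eqref{eq:geometry} gives~\eqref{eq:w}.
\end{proof}

A representation $\pi$ is \emph{split} for $\Gamma_1\subset\Gamma_2$ if $\pi(\caA_{\Gamma_1})''\subset N\subset\pi(\caA_{\Gamma_2})''$ for some Type~I factor $N$. The following consequences are deduced as in~\cite{NO22}.

\begin{corollary}
Assume~\eqref{eq:decay}, and let $\delta>0$ be sufficiently small.
\begin{enumerate}
\item[(i)] If $\pi$ is split for the cones $\Gamma_1\subset\Gamma_2$, then $\pi\circ\tau^\Phi_{1,0}$ is split for $(\Gamma_1)_{-\delta}\subset(\Gamma_2)_\delta$.
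\item[(ii)] If $\Lambda$ is a cone, then $\tau^\Phi_{1,0}$ and its inverse are quasi-factorizable for $\Lambda_{-\delta}\subset\Lambda\subset\Lambda_\delta$.
\end{enumerate}
\end{corollary}
\begin{proof}
The decoupled dynamics is a tensor product of automorphisms of $\caA_{\Gamma_1}$, $\caA_{\Gamma_2\setminus\Gamma_1}$ and $\caA_{\Gamma_2^c}$.

(i) In the notation of Theorem~\ref{thm:cones}, the automorphism $\theta:=\tau^{\Phi^{(0)}}_{1,0}\circ\widetilde\beta$ satisfies $\theta(\caA_{\Gamma_1'})\subset\caA_{\Gamma_1}$ and $\theta(\caA_{\Gamma_2'})\supset\caA_{\Gamma_2}$. Hence $\pi(u)N\pi(u)^*$ is the required Type~I factor.

(ii) Take $\Gamma_1=\Gamma_2=\Lambda$, invert~\eqref{eq:factor}, and move the inner factor to the left. This proves the claim for $\tau^\Phi_{0,1}$. For $\tau^\Phi_{1,0}$, note that it equals $\tau^{\Psi}_{0,1}$ with $\Psi(X;t)=-\Phi(X;1-t)$.
\end{proof}

\appendix
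\section{Rounding of distances}\label{app:example}
We give an example that satisfies the hypotheses of~\cite[Theorem~3.1]{NO22} as printed, including~\eqref{eq:NO}, but for which~\eqref{eq:factor} fails. It is not used in any proof above.

Put $n_0=0$ and $n_{k+1}=n_k+2^{n_k}$. For $k\ge1$ let $J_k=\{j\in\mathbb N:n_k\le j<n_{k+1}\}$, and let $r_j=n_k-\frac12$ for $j\in J_k$. Place qubits at sites $a_j,b_j,c_j$, $j\ge1$, with
\[
d(a_j,b_j)=\tfrac12,\qquad d(a_j,c_j)=d(b_j,c_j)=r_j.
\]
Sites with different indices $i,j$ are at distance $\max\{i,j\}$. This is an ultrametric, and balls of integer radius $n\ge1$ have at most $3n$ points. In an ultrametric space, \eqref{eq:conv} holds for every uniformly summable non-increasing $F$, because one of $d(x,z)$ and $d(z,y)$ is at least $d(x,y)$.

Let $F(r)=2^{-n_k}$ for $n_{k-1}\le r<n_k$. Then $F(r)\le2^{-r}$, so $F$ is an $F$-function and $G_F(m)\le\sum_{n\ge m}3(n+1)F(n)$ decays exponentially. The auxiliary conditions on $F$ in~\cite{NO22} therefore hold, with an exponentially decaying $\widetilde F$. For $n\ge n_k$ we also have $F(n)\le2^{-n_{k+1}}$, hence $F(n)\le2^{-(n+n_{k+1})/2}$. It follows that
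\begin{equation}\label{eq:tail}
\sum_{m\ge n_k}G_F(m)\le C\,2^{-n_{k+1}/2}.
\end{equation}

Choose continuous functions $h_1,h_2$ of integral one, supported in $[0,\frac12]$ and $[\frac12,1]$ respectively. Let the only non-zero terms of $\Phi$ be
\[
\Phi(\{a_j,b_j\};t)=\tfrac\pi2h_1(t)\,\sigma^x_{a_j}\sigma^x_{b_j},\qquad
\Phi(\{a_j,c_j\};t)=F(r_j)h_2(t)\,\sigma^z_{a_j}\sigma^z_{c_j}.
\]
Both $\Phi$ and $|X|\Phi=2\Phi$ lie in $\caB_F([0,1])$. Take $\Gamma_1'=\{c_j:j\ge1\}$, $\Gamma_1=\{a_j,c_j:j\ge1\}$ and $\Gamma_2=\Gamma_2'=\Gamma$. The terms crossing the cut are those on $\{a_j,b_j\}$, at distance $r_j$ from $S^c=\Gamma_1'$. By~\eqref{eq:tail}, the sum~\eqref{eq:NO} is at most a constant times $\sum_k2^{n_k-n_{k+1}/2}$, which is finite.

Now let $A_k=\bigotimes_{j\in J_k}|0\rangle\langle1|_{c_j}$ and $Q_k=2^{-n_k}\sum_{j\in J_k}\sigma^z_{a_j}$. The crossing terms reverse the sign of each $\sigma^z_{a_j}$, so
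\[
\tau^{\Phi^{(0)}}_{1,0}(A_k)=e^{2iQ_k}A_k,\qquad\tau^\Phi_{1,0}(A_k)=e^{-2iQ_k}A_k.
\]
Since $1$ is an eigenvalue of $Q_k$, these operators differ by at least $2\sin2$ in norm. The $A_k$ have norm one and disjoint supports in $S^c$. Thus condition (b) of Proposition~\ref{prop:criterion} fails, and so does~\eqref{eq:factor}.

\begin{thebibliography}{BGNW25}
\bibitem[BGNW25]{BGNW25} S.~Bachmann, A.~Getz, P.~Naaijkens and N.~Wray, \emph{Stacking and the triviality of invertible phases}, arXiv:2511.08382.
\bibitem[BR87]{BR87} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.
\bibitem[Chr77]{Chr77} E.~Christensen, \emph{Perturbation of operator algebras}, Invent. Math. \textbf{43} (1977), 1--13.
\bibitem[Lan68]{Lan68} E.~C.~Lance, \emph{Inner automorphisms of UHF algebras}, J. London Math. Soc. \textbf{43} (1968), 681--688.
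\bibitem[MM26]{MM26} \emph{Microscopic--macroscopic correspondence for higher Morita theory}, arXiv:2612.35998.
\bibitem[Moo19]{Moo19} A.~Moon, \emph{Automorphic equivalence preserves the split property}, arXiv:1903.00944.
\bibitem[NO22]{NO22} P.~Naaijkens and Y.~Ogata, \emph{The split and approximate split property in 2D systems: stability and absence of superselection sectors}, Commun. Math. Phys. \textbf{392} (2022), 921--950; arXiv:2102.07707.
\bibitem[NSY19]{NSY19} B.~Nachtergaele, R.~Sims and A.~Young, \emph{Quasi-locality bounds for quantum lattice systems. Part I. Lieb-Robinson bounds, quasi-local maps, and spectral flow automorphisms}, J. Math. Phys. \textbf{60} (2019), 061101; arXiv:1810.02428.
\bibitem[Oga20]{Oga20} Y.~Ogata, \emph{A $\mathbb Z_2$-index of symmetry protected topological phases with time reversal symmetry for quantum spin chains}, Commun. Math. Phys. \textbf{374} (2020), 705--734.
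\bibitem[Oga22]{Oga22} Y.~Ogata, \emph{A derivation of braided $C^*$-tensor categories from gapped ground states satisfying the approximate Haag duality}, J. Math. Phys. \textbf{63} (2022), 011902; arXiv:2106.15741.
\bibitem[RWW22]{RWW22} D.~Ranard, M.~Walter and F.~Witteveen, \emph{A converse to Lieb-Robinson bounds in one dimension using index theory}, Ann. Henri Poincar\'e \textbf{23} (2022), 3905--3979; arXiv:2012.00741.
\bibitem[St{\o}74]{Sto74} E.~St{\o}rmer, \emph{Inner automorphisms of von Neumann algebras}, Commun. Math. Phys. \textbf{36} (1974), 115--122.
\end{thebibliography}

\end{document}
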